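\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Assumption}[Proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Note}[Proposition]{Note}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\B{\mathsf{B}}
\def\fR{\mathfrak{R}}
\def\fC{\mathfrak{C}}
\def\fw{\mathfrak{w}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[A short proof of ionization of Coulomb systems]{A short proof of ionization of periodically forced Coulomb systems in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Costin, Lebowitz and Tanveer on the equation $i\psi_t=(-\Delta-b/r+2\Omega(r)\sin(\omega t-\theta))\psi$, where $\Omega$ is positive on a closed ball and zero outside it. Whatever the size of $\Omega$, there are no Floquet bound states and every state leaves every compact set. For compactly supported $H^2$ initial states with finitely many spherical harmonics, the probability of remaining in a given ball is $O(t^{-5/3})$.

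The original proof rests on a WKB theory for infinite systems of differential equations. We observe instead that the open channels of a Floquet bound state are the Taylor coefficients of an entire function of order at most $2/3$ which is bounded in a sector of opening $2\pi/3$, and so must vanish. This argument needs neither smoothness nor spherical symmetry of $\Omega$.

\medskip
\noindent{\bf Keywords:} Ionization, Floquet bound states, Coulomb potential, Carleman inequality, Phragm\'en--Lindel\"of theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview of results}

An atom driven by a time periodic field is expected to lose its electron. Weak fields can be studied through the perturbation of resonances \cite{Yajima}. For fields of any size, general theorems relate the long time behavior to the eigenvalues of the Floquet operator \cite{MS}, and give time asymptotics when the potentials are of short range \cite{GJY,CCL}. Whether there are such eigenvalues has to be decided case by case, and in some simple models there are \cite{CCLR}. See \cite{CLST} for a review.

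For the Coulomb potential with a forcing $2\Omega(r)\sin(\omega t-\theta)$, ionization and its rate were established by Costin, Lebowitz and Tanveer \cite{CLT}. We know of no other proof. The longest part of theirs finds uniform WKB asymptotics for the Fourier modes of a hypothetical Floquet bound state, and concludes that some of the modes would be singular at the origin. Another part analyzes the resolvent at zero energy by steepest descent.

Here the first part is replaced by the one page argument of \S\ref{PfT2}, which involves no asymptotics of the modes. The second is replaced by treating the boundary condition on a large sphere as a free parameter. After that, one exact formula for the $s$-wave gives the threshold behavior.

No result of \cite{CLT} is used, but we keep its general plan: the Laplace space system, an auxiliary imaginary potential, the Fredholm alternative, and stationary phase with an extra threshold variable. The flux argument is taken from \cite{CCL,CLT}. Our main step has two close precedents. A generating function of the open channels appears in \cite{CCL}, for potentials that are constant on their support. The Phragm\'en--Lindel\"of theorem in the variable $e^{-i\omega t}$ is used in \cite{CLS}, for a one-dimensional dipole model. Both papers rely on explicit solutions. We obtain the required bounds from a classical Carleman inequality (cf.\ \cite[Ch.~VIII]{Hormander}) and from the positivity of $\Omega$. Separating a regular inner problem from an explicit Coulomb exterior is the idea of quantum defect theory \cite{Seaton}, applied to laser excitation in \cite{AZ}.

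\subsection{The Coulomb Hamiltonian}
Let $H_C=-\Delta-b/r$, with $b>0$, $x\in\RR^3$ and $r=|x|$. This operator is self-adjoint on $H^2(\RR^3)$, and $H_C\ge -b^2/4$. We write $\B_a=\{|x|<a\}$.

\subsection{Setting}
For $\omega>0$ and $\theta\in\RR$ we consider
\begin{equation}\label{sch}
i\psi_t=(H_C+V)\psi,\qquad \psi(0)=\psi_0,\qquad V=2\Omega(x)\sin(\omega t-\theta).
\end{equation}

\begin{Assumption}\label{A1}
The function $\Omega$ is real, measurable and bounded. It vanishes for $r>1$, and $\Omega\ge c_0>0$ on $\B_1$.
\end{Assumption}

Since $V$ is bounded, the Dyson series gives a unitary propagator \cite[\S X.12]{RS}. For $\psi_0\in L^2$ the solution is continuous in $L^2$ and satisfies
\begin{equation}\label{duh}
\psi(t)=e^{-itH_C}\psi_0-i\int_0^te^{-i(t-s)H_C}V(s)\psi(s)\,ds .
\end{equation}
With $\zeta=ie^{i\theta}$ we have $V=\Omega(\zeta e^{-i\omega t}+\bar\zeta e^{i\omega t})$.

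\subsection{Ionization}
Ionization means that, for every $a>0$,
$$P(t,\B_a):=\int_{\B_a}|\psi(t,x)|^2dx\to0\qquad(t\to\infty).$$
The Floquet operator is the self-adjoint operator $K=i\partial_t-H_C-V$ on $L^2([0,2\pi/\omega]\times\RR^3)$, with periodic conditions in $t$. Its eigenfunctions are the Floquet bound states.

\subsection{Laplace space formulation}
Let $\psi_0\in H^2$. As in \cite{CLT}, put $y(t)=\psi(t)-e^{-t}\psi_0$. For $\Im E>0$ define
$$\hat y(E)=i\int_0^\infty e^{iEt}y(t)\,dt,\qquad y_n=\zeta^{-n}\hat y(E+n\omega)\quad(n\in\ZZ).$$
Transforming \eqref{duh} shows that $y_n\in H^2$ and
\begin{equation}\label{inh}
(H_C-E-n\omega)y_n+\Omega\,(y_{n-1}+y_{n+1})=f_n:=\zeta^{-n}f(E+n\omega),
\end{equation}
where
\begin{equation}\label{deff}
f(E)=\frac{(H_C+i)\psi_0}{E+i}+\Big(\frac{\zeta}{E-\omega+i}+\frac{\bar\zeta}{E+\omega+i}\Big)\Omega\psi_0 .
\end{equation}

\subsection{The homogeneous system}
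Write $v=\sum_n\zeta^nw_n(x)e^{-in\omega t}$. The eigenvalue equation $Kv=-Ev$ becomes
\begin{equation}\label{hom}
(H_C-E-n\omega)w_n+\Omega\,(w_{n-1}+w_{n+1})=0\qquad(n\in\ZZ).
\end{equation}
Shifting $n$ changes $E$ by a multiple of $\omega$, so we may take $|\Re E|\le\omega/2$. For real $E$, the channels $n\ge1$ are then open, that is, $E+n\omega>0$.

\section{Main results}

\begin{Theorem}\label{T1}
Under Assumption~\ref{A1}, $\sigma_p(K)=\emptyset$. If $\Omega=\Omega(r)$, then ionization occurs for every $\psi_0\in L^2(\RR^3)$. If in addition $\psi_0\in H^2(\RR^3)$ has compact support and finitely many spherical harmonics, then $P(t,\B_a)=O(t^{-5/3})$ for every $a>0$.
\end{Theorem}

The proof occupies \S\S\ref{radial}--\ref{end}.

\begin{Remark}
This contains Theorem~1 of \cite{CLT}, where $\Omega=\Omega(r)$ is smooth and positive on $[0,1]$, and where $\psi_0\in H^2$ is part of the setting.
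\end{Remark}

Both the spectral and the dynamical statements rest on the following uniqueness theorem, proved in \S\ref{PfT2}.

\begin{Theorem}\label{T2}
Let Assumption~\ref{A1} hold, and let $E\in\RR$ and $a>1$. Suppose that $w_n\in H^2(\B_a)$ satisfy \eqref{hom} in $\B_a$, with $\sup_n\|w_n\|_{L^2(\B_a)}<\infty$. If $w_n=0$ outside $\B_1$ for all $n\ge1$, then $w_n=0$ for all $n\in\ZZ$.
\end{Theorem}

\begin{Note}\label{free}
No boundary condition is imposed on the channels $n\le0$. This is what allows us to leave the boundary condition in the threshold channel $n=0$ free.
\end{Note}

\section{Proofs}

{\bf Outline of the ideas.} The function $F(z)=\sum_{n\ge1}w_nz^n$ is the open channel part of a Floquet solution, continued to complex time. Because its coefficients have compact support, it grows at most like $\exp(C|z|^{2/3})$. On rays near the positive axis it solves a backward heat equation with a large positive potential, so there it is either bounded or grows at least like $\exp(c|z|)$. Hence it is bounded on those rays, and this forces $F=0$.

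For the decay, we restrict \eqref{inh} to a ball. By Theorem~\ref{T2} and the Fredholm alternative, the solution is analytic in $E$ and in the boundary condition of the channel $n=0$. As $E\uparrow0$ the true boundary condition rotates with phase $\pi b/\sqrt{-E}$, and van der Corput's lemma turns this into the rate $t^{-5/6}$ for $\psi$.

The classical results we quote are stated in \S\ref{class}. Norms without a subscript are $L^2$ norms or the corresponding operator norms.

\subsection{Proof of Theorem~\ref{T2}}\label{PfT2}
Fix $x_0$ with $|x_0|=2$ and let $p(x)=|x-x_0|^2/2$. On $\B_1$ we have $1/2\le p\le9/2$.

\begin{Lemma}[Carleman inequality]\label{Carl}
If $u\in H^2(\RR^3)$ vanishes outside $\B_1$, then for all $\lambda\in\RR$ and $\tau\ge2b^2$,
$$\tau^{3/2}\|e^{\tau p}u\|\le\|e^{\tau p}(H_C-\lambda)u\| .$$
\end{Lemma}
\noindent See \S\ref{PCarl} for the proof.

\smallskip
For $n\ge1$, extend $w_n$ by zero. Then $w_n\in H^2(\RR^3)$, and the $n$th equation of \eqref{hom} holds in all of $\RR^3$. Let
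$$F(z)=\sum_{n\ge1}w_nz^n .$$

{\bf (1)} {\em $F$ is entire, of order at most $2/3$.} Put $A_n=\sup_{j\ge n}\|e^{\tau p}w_j\|_{L^2(\B_1)}$. Then $A_0\le Ce^{9\tau/2}$, with $C$ independent of $\tau$. Lemma~\ref{Carl} and \eqref{hom} give
$$A_n\le2\|\Omega\|_\infty\tau^{-3/2}A_{n-1}\qquad(n\ge1).$$
Given $z$, choose $\tau=\max\{2b^2,(4\|\Omega\|_\infty|z|)^{2/3}\}$. Then $\|w_n\|\,|z|^n\le C2^{-n}e^{9\tau/2}$, so
\begin{equation}\label{order}
\|F(z)\|\le C\exp(C|z|^{2/3}).
\end{equation}

{\bf (2)} {\em $F$ is bounded in the sector $|\arg z|\le\pi/3$.} By \eqref{hom} and (1), the series $\sum_{n\ge1} z^nH_Cw_n$ also converges, so $F(z)\in H^2$. Multiplying \eqref{hom} by $z^n$ and summing over $n\ge1$, we get
\begin{equation}\label{eqF}
\omega zF'=(H_C-E)F+(z+z^{-1})\Omega F+\Omega\,(zw_0-w_1).
\end{equation}
Let $z=se^{i\alpha}$ with $s\ge1$ and $|\alpha|\le\pi/3$. Then $zF'=s\partial_sF$ and $\Re(z+z^{-1})\ge s/2$. Since $F$ vanishes outside $\B_1$, we have $\langle F,\Omega F\rangle\ge c_0\|F\|^2$. The real part of the inner product of \eqref{eqF} with $F$ therefore gives
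$$\frac{\omega s}{2}\,\partial_s\|F\|^2\ge\Big(\frac{c_0s}{2}-\frac{b^2}{4}-E\Big)\|F\|^2-Cs\|F\| .$$
Hence there are $s_0,c_1,c_2>0$, independent of $\alpha$, such that
$$\partial_s\|F\|^2\ge c_1(\|F\|^2-c_2)\qquad(s\ge s_0).$$
Thus $e^{-c_1s}(\|F\|^2-c_2)$ is nondecreasing for $s\ge s_0$. By \eqref{order} it tends to zero, so $\|F\|^2\le c_2$ for $s\ge s_0$.

{\bf (3)} {\em Conclusion.} The complementary sector has opening $4\pi/3$, and $\frac23\cdot\frac{4\pi}{3}<\pi$. By the Phragm\'en--Lindel\"of theorem, for each $g\in L^2$ the entire function $\langle g,F(z)\rangle$ is bounded there too. It is therefore constant, and it vanishes at $z=0$. So $w_n=0$ for $n\ge1$.

Since $\Omega>0$ on $\B_1$, the equations \eqref{hom} with $n=1,0,-1,\dots$ show in turn that $w_0,w_{-1},w_{-2},\dots$ vanish on $\B_1$. Now $(H_C-E-n\omega)w_n=0$ in $\B_a$ for every $n$. Each spherical harmonic component of $w_n$ solves a linear ordinary differential equation on $(0,a)$ and vanishes on $(0,1)$, so it is zero. \qed

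\subsection{The radial equation and the outgoing solution}\label{radial}
Fix $a>1$ and a normalized spherical harmonic $\mathcal Y_{l,m}$. We identify $r^{-1}u(r)\mathcal Y_{l,m}$ with $u$. Then $H_C$ becomes
$$h=h_l=-\frac{d^2}{dr^2}+q,\qquad q=\frac{l(l+1)}{r^2}-\frac br .$$
Call $u$ {\em regular} if $r^{-1}u\mathcal Y_{l,m}\in H^2(\B_a)$. By the Hardy and Sobolev inequalities, a regular $u$ belongs to $H^2(0,a)\subset C^1[0,a]$ and is $O(r)$ at $0$. Integration by parts gives
\begin{equation}\label{green}
\Im\int_0^a\bar u\,hu\,dr=-J[u],\qquad J[u]:=\Im\big(\overline{u(a)}\,u'(a)\big).
\end{equation}
The nonzero Cauchy data at $a$ with nonnegative flux $J$ form the cone
$$\Xi=\{\xi\in\CC^2\setminus\{0\}:\ \Im(\bar\xi_1\xi_2)\ge0\}.$$

For $E\ne0$ with $-\pi/2<\arg E<3\pi/2$, set
$$\kappa=-i\sqrt E,\qquad\nu=\frac b{2\kappa},\qquad\fw(r)=W_{\nu,l+1/2}(2\kappa r),\qquad\xi_E=(\fw(a),\fw'(a)),$$
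where $W$ is Whittaker's function. Then $h\fw=E\fw$, and $\xi_E$ is nonzero and analytic in $E$. The asymptotics \eqref{Winf} has three consequences.

\smallskip
(i) For $\Im E>0$, the solutions of $hu=Eu$ in $L^2(a,\infty)$ are the multiples of $\fw$, and $J[\fw]=\Im E\int_a^\infty|\fw|^2dr$. By continuity, $\xi_E\in\Xi$ whenever $\Im E\ge0$ and $E\ne0$.

(ii) For $E>0$, $\fw$ is asymptotic to a nonzero multiple of $e^{i\sqrt E\,r}r^\nu$, with $\nu$ imaginary. The flux is independent of $r$, so $J[\fw]=\sqrt E\lim_{r\to\infty}|\fw|^2>0$. The solutions of $hu=Eu$ are the combinations of $\fw$ and $\bar\fw$, and no nonzero one is square integrable at infinity.

(iii) As $\Re E\to+\infty$ with $|\Im E|\le1/2$, we have $\fw'(a)/\fw(a)=i\sqrt{\Re E}+O(1)$.

\subsection{Absence of Floquet bound states}
Let $Kv=-Ev$ with $E$ real and $|E|\le\omega/2$. The modes $w_n\in H^2(\RR^3)$ of $v$ satisfy \eqref{hom}, and $\sum\|w_n\|^2<\infty$. For $n\ge1$ and $r>1$, each spherical harmonic component of $w_n$ is a square integrable solution of $h_lu=(E+n\omega)u$, so it vanishes by (ii). Theorem~\ref{T2}, with $a$ arbitrary, gives $v=0$. Hence $\sigma_p(K)=\emptyset$.

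\subsection{Step 1. Compact operator reformulation}
From now on $\Omega=\Omega(r)$, so the evolution preserves each spherical harmonic. It suffices to prove
\begin{equation}\label{goal}
\|y(t)\|_{L^2(\B_a)}=O(t^{-5/6})
\end{equation}
when $\psi_0\in H^2$ has a single harmonic and is supported in $\B_a$. Indeed, $a$ may be enlarged at will, so linearity then gives the rate in Theorem~\ref{T1}. Finite sums of such $\psi_0$ are dense in $L^2$, so unitarity then gives ionization for all $\psi_0\in L^2$.

\begin{Proposition}\label{Res}
{\rm(a)} For $\Im E>-1$, $\xi\in\Xi$ and $g\in L^2(0,a)$, there is a unique regular $u=:\fR(E,\xi)g$ with
$$(h-E-i)u=g,\qquad(u(a),u'(a))\in\CC\xi .$$
The operator $\fR(E,\xi)$ is compact on $L^2(0,a)$, and is analytic in $(E,\xi)$ in a neighborhood of $\{\Im E>-1\}\times\Xi$.

{\rm(b)} The operator $\fR(E):=\fR(E,\xi_E)$ is analytic near each $E\ne0$ with $\Im E\ge0$. For some $\lambda_0$ it continues analytically to the half-strips $|\Re E|>\lambda_0$, $|\Im E|<1/2$, and there $\|\fR(E)\|\le C|E|^{-1/2}$.
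\end{Proposition}
\noindent See \S\ref{PRes} for the proof.

\smallskip
Let $Q=\{|\Re E|\le\omega/2,\ 0\le\Im E\le1/4\}$ and $\mathcal B=\ell^1(\ZZ;L^2(0,a))$. For $(E,\xi)\in Q\times\Xi$ put
$$\fR_0=\fR(E,\xi),\qquad\fR_n=\fR(E+n\omega)\quad(n\ne0).$$
Define $Y^0$, and an operator $\fC$ acting on sequences $Y=\{y_n\}$, by
$$Y^0_n=\fR_nf_n,\qquad(\fC Y)_n=-\fR_n\big[iy_n+\Omega\,(y_{n-1}+y_{n+1})\big].$$
By Proposition~\ref{Res} and \eqref{deff}, we have $\|\fR_n\|=O(|n|^{-1/2})$ and $\|f_n\|=O(|n|^{-1})$, uniformly for $E$ in a complex neighborhood of $Q$. So $Y^0\in\mathcal B$, and both $Y^0$ and $\fC$ are norm limits of their truncations to $|n|\le N$. It follows that $\fC$ is compact on $\mathcal B$, and that $Y^0$ and $\fC$ are analytic near $Q\times\Xi$.

Now let $E\in Q$ with $\Im E>0$. By \eqref{inh} and (i), $y_n$ is a multiple of the outgoing solution for $r>a$. Hence the restrictions of the $y_n$ to $(0,a)$ satisfy
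\begin{equation}\label{fred}
Y=Y^0+\fC Y
\end{equation}
with $\xi=\xi_E$. The sequence $\|y_n\|$ is bounded, because $\|y(t)\|$ is. Substituting into \eqref{fred} three times gives $\|y_n\|_{L^2(0,a)}=O(|n|^{-3/2})$, so this solution lies in $\mathcal B$.

\subsection{Step 2. The Fredholm alternative}

\begin{Proposition}\label{Inv}
For every $(E,\xi)\in Q\times\Xi$, equation \eqref{fred} has a unique solution $Y(E,\xi)\in\mathcal B$. This solution is analytic near $Q\times\Xi$. On $Q\times\Xi$ it is bounded and depends on $\xi$ only through the line $\CC\xi$.
\end{Proposition}

\begin{proof}
Suppose $w=\fC w$ with $w\in\mathcal B$. The $w_n$ are regular and satisfy \eqref{hom} on $(0,a)$. Their Cauchy data at $a$ lie in $\CC\xi$ for $n=0$ and in $\CC\xi_{E+n\omega}$ otherwise, so $J[w_n]\ge0$. By \eqref{green},
$$\sum_n\big(J[w_n]+\Im E\,\|w_n\|^2\big)=\Im\sum_n\int_0^a\Omega\,\bar w_n(w_{n-1}+w_{n+1})\,dr=0,$$
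since the last sum is real. Every term on the left must vanish. If $\Im E>0$, then $w=0$. If $E$ is real, (ii) gives $w_n(a)=w_n'(a)=0$ for $n\ge1$. These $w_n$ then vanish on $[1,a]$, and Theorem~\ref{T2} gives $w=0$.

Since $\fC$ is compact, $I-\fC$ is invertible on $Q\times\Xi$, and $Y=(I-\fC)^{-1}Y^0$ is analytic nearby. Rescaling $\xi$ does not change the equation. Boundedness follows because $Q\times(\Xi\cap\{|\xi|=1\})$ is compact.
\end{proof}

In particular, the restriction of $\hat y$ to $(0,a)$ is integrable on each line $\Im E=\eta\in(0,1/4]$. Fourier inversion gives, on $(0,a)$,
$$y(t)=\frac1{2\pi i}\sum_n\zeta^ne^{-in\omega t}\int_{-\omega/2+i\eta}^{\omega/2+i\eta}e^{-iEt}\,Y_n(E,\xi_E)\,dE .$$
Take norms and let $\eta\downarrow0$. By dominated convergence,
\begin{equation}\label{inv}
\|y(t)\|_{L^2(\B_a)}\le\frac1{2\pi}\Big\|\int_{-\omega/2}^{\omega/2}e^{-iEt}\,Y(E,\xi_E)\,dE\Big\|_{\mathcal B}.
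\end{equation}

\subsection{Step 3. The boundary condition near $E=0$}
The only singularity left in \eqref{inv} is that of the vector $\xi_E\in\CC^2$ at $E=0$. Put $Z=e^{2\pi i\nu}$, so that
$$Z=e^{-\pi b/\sqrt E}\quad(E>0),\qquad Z=e^{i\pi b/\sqrt{-E}}\quad(E<0).$$

\begin{Proposition}\label{Thr}
There are $\delta\in(0,\omega/2)$ and continuous functions $\xi^\pm:[-\delta,\delta]\to\CC^2$, which are $C^1$ with bounded derivatives for $E\ne0$, such that:

{\rm(a)} $\xi^+(E)$ and $\xi^-(E)$ are linearly independent, and $\xi^-(E)=\overline{\xi^+(E)}$ for $E\le0$;

{\rm(b)} for $0<|E|\le\delta$, $\xi_E$ is a nonzero multiple of $\xi^+(E)-Z\xi^-(E)$.
\end{Proposition}
\noindent See \S\ref{PThr} for the proof.

\subsection{End of the proof of Theorem~\ref{T1}}\label{end}
We split the integral in \eqref{inv}. For $\delta\le|E|\le\omega/2$ the function $Y(E,\xi_E)$ is analytic. For $0<E\le\delta$ it equals $Y(E,\xi^+-Z\xi^-)$, whose second argument has a bounded derivative and stays in a compact subset of $\Xi$. Integration by parts shows that these ranges contribute $O(1/t)$.

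For $-\delta\le E\le0$ and real $\alpha$, the vector
$$\xi^+-e^{i\alpha}\xi^-=2ie^{i\alpha/2}\Im(e^{-i\alpha/2}\xi^+)$$
is nonzero and is a complex multiple of a real vector. It therefore ranges over a compact subset of $\Xi$. By Proposition~\ref{Inv}, the function
$$\Phi(E,\alpha)=Y\big(E,\xi^+(E)-e^{i\alpha}\xi^-(E)\big)$$
is smooth and periodic in $\alpha$, and its $\alpha$-derivatives are bounded together with their first $E$-derivatives. Hence
$$\Phi(E,\alpha)=\sum_{j\in\ZZ}\Phi_j(E)e^{ij\alpha},\qquad\|\Phi_j(E)\|_{\mathcal B}+\|\Phi_j'(E)\|_{\mathcal B}\le\frac C{1+j^2}\quad(-\delta\le E<0).$$
With $E=-s$, the remaining part of the integral in \eqref{inv} is
\begin{equation}\label{sumj}
\sum_{j\in\ZZ}\int_0^\delta\Phi_j(-s)\,e^{i(ts+j\pi bs^{-1/2})}\,ds .
\end{equation}

\begin{Lemma}\label{Osc}
For $\beta\in\RR$, $t\ge1$ and $\sigma>0$, with an absolute constant $C$,
$$\Big|\int_0^\sigma e^{i(ts+\beta s^{-1/2})}ds\Big|\le C(1+|\beta|)^{1/3}\,t^{-5/6}.$$
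\end{Lemma}
\noindent See \S\ref{POsc} for the proof.

\smallskip
Integrate by parts in \eqref{sumj}, differentiating $\Phi_j$ and using Lemma~\ref{Osc} for the primitive of the exponential. The norm of \eqref{sumj} is then at most
$$Ct^{-5/6}\sum_{j\in\ZZ}\frac{(1+|j|)^{1/3}}{1+j^2}=O(t^{-5/6}).$$
This proves \eqref{goal}, and with it Theorem~\ref{T1}. \qed

\section{Proofs of intermediate steps}

\subsection{Proof of Lemma~\ref{Carl}}\label{PCarl}
Let $v=e^{\tau p}u$. Then $e^{\tau p}(\Delta+\lambda)u=(S+A)v$, where
$$S=\Delta+\tau^2|x-x_0|^2+\lambda,\qquad A=-\tau\big(2(x-x_0)\cdot\nabla+3\big).$$
Here $S$ is symmetric, $A$ is antisymmetric, and $[S,A]=-4\tau\Delta+4\tau^3|x-x_0|^2$. For $v\in C_c^\infty$,
$$\|(S+A)v\|^2=\|Sv\|^2+\|Av\|^2+\langle v,[S,A]v\rangle\ge4\tau\|\nabla v\|^2+4\tau^3\big\||x-x_0|v\big\|^2 .$$
By mollification, the inequality extends to compactly supported $v\in H^2$.

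Put $g=e^{\tau p}(H_C-\lambda)u$, so that $(S+A)v=-g-bv/r$. We have $|x-x_0|\ge1$ on $\B_1$, and $\|v/r\|\le2\|\nabla v\|$ by Hardy's inequality. Therefore
$$4\tau\|\nabla v\|^2+4\tau^3\|v\|^2\le2\|g\|^2+8b^2\|\nabla v\|^2 .$$
For $\tau\ge2b^2$ the gradient terms can be dropped. \qed

\subsection{Proof of Proposition~\ref{Res}}\label{PRes}
(a) Let $\varphi\sim r^{l+1}$ be the Frobenius solution of $(h-E-i)\varphi=0$. It is entire in $E$ and spans the regular solutions. By \eqref{green}, $J[\varphi]=-(1+\Im E)\|\varphi\|^2_{L^2(0,a)}<0$, so the Cauchy data of $\varphi$ are not in $\CC\xi$. This gives uniqueness.

Extend $g$ by zero and let $v=(h-E-i)^{-1}g$, using the resolvent of $H_C$ at the nonreal point $E+i$. The solution is
$$u=v-\frac{\xi_1v'(a)-\xi_2v(a)}{\xi_1\varphi'(a)-\xi_2\varphi(a)}\,\varphi ,$$
and we have just seen that the denominator is not zero. The resolvent of $H_C$ is analytic as a map into $H^2(\RR^3)$, and $H^2(\B_a)$ embeds compactly in $L^2(\B_a)$. So this formula is analytic in $(E,\xi)$ and defines a compact operator.

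(b) The first assertion follows from (a) and (i). Let $\chi$ be the characteristic function of $(0,a)$. For $\Im E>0$, (i) shows that $\fR(E)=\chi(h-i\chi-E)^{-1}\chi$. Since $h\ge-b^2/4$, the right side is analytic for $\Re E<-b^2/4-1$, with norm at most $(|\Re E|-b^2/4-1)^{-1}$. This settles the left half-strip.

Now let $E=\lambda+i\eta$, with $\lambda$ large and positive and $|\eta|<1/2$. By (iii), $\xi_E\in\Xi$, so $\fR(E)$ is defined and analytic there. Let $u=\fR(E)g$. By \eqref{green} and (iii),
$$\tfrac12\sqrt\lambda\,|u(a)|^2+(1+\eta)\|u\|^2\le\|g\|\,\|u\|,\qquad|u'(a)|\le2\sqrt\lambda\,|u(a)| .$$
In particular $\tilde g:=(h-\lambda)u=g+i(1+\eta)u$ satisfies $\|\tilde g\|\le2\|g\|$. We use Rellich's identity, from which the Coulomb term drops out:
$$\frac d{dr}\Big[r\big(|u'|^2+(\lambda-q)|u|^2\big)\Big]=|u'|^2+\Big(\lambda+\frac{l(l+1)}{r^2}\Big)|u|^2-2r\Re(\bar u'\tilde g).$$
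The bracket on the left vanishes at $r=0$, and $2r|u'\tilde g|\le|u'|^2+a^2|\tilde g|^2$. Integrating over $(0,a)$, we obtain
$$\lambda\|u\|^2\le C\lambda|u(a)|^2+a^2\|\tilde g\|^2\le C\sqrt\lambda\,\|g\|\,\|u\|+C\|g\|^2 .$$
Hence $\sqrt\lambda\,\|u\|\le C\|g\|$. \qed

\subsection{Proof of Proposition~\ref{Thr}}\label{PThr}
First let $l=0$. The equation $h_0u=Eu$ has the Frobenius solutions
$$u_1=r+O(r^2),\qquad u_2=1-br\log r+O(r^2\log r),$$
which are entire in $E$ and real for real $E$. Let $\Im E>0$, so that $0<\arg\nu<\pi/2$. Comparing with \eqref{W0} at $r=0$ gives $\Gamma(1-\nu)\fw=u_2+Mu_1$, where
$$M=-\kappa-b\big(\log2\kappa+\Psi(1-\nu)+2\gamma-1\big).$$
Since $2\kappa=b/\nu$, the reflection formula in \eqref{digamma} yields
$$M=N(E)-\pi b\cot\pi\nu,\qquad N(E):=b\big(1-2\gamma-\log b-\rho(\nu)\big).$$
As $-\cot\pi\nu=i(1+Z)/(1-Z)$, we arrive at
\begin{equation}\label{qdt}
(1-Z)\Gamma(1-\nu)\,\fw=u^+-Zu^-,\qquad u^\pm:=u_2+(N\pm i\pi b)u_1 .
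\end{equation}
The function $N$ is analytic near each real $E\ne0$, and is real for $E<0$. By \eqref{digamma} it extends continuously to $E=0$. Its derivative is bounded near $0$, because $\rho'(\nu)=O(\nu^{-3})$ and $d\nu/dE=2\nu^3/b^2$. The solutions $u^\pm$ are linearly independent, and are complex conjugates for $E\le0$.

For general $l$ we use the ladder operators of \cite{IH},
$$D_j=-\frac d{dr}+\frac jr-\frac b{2j},\qquad D_j^*D_j=h_{j-1}+\frac{b^2}{4j^2},\qquad D_jD_j^*=h_j+\frac{b^2}{4j^2},$$
where $D_j^*$ is the formal adjoint. Take $\delta<\min\{\omega/2,\ b^2/(4(l+1)^2)\}$. For $|E|\le\delta$, these identities show that $D=D_l\cdots D_1$ maps the solutions of $h_0u=Eu$ bijectively onto those of $h_lu=Eu$. It preserves exponential decay, and it acts on Cauchy data at $a$ by a matrix of real polynomials in $E$.

Let $\xi^\pm(E)$ be the Cauchy data of $Du^\pm$ at $a$, with $D=I$ if $l=0$. The stated regularity and (a) follow from the properties of $u^\pm$. For $\Im E>0$ and $|E|\le\delta$, the solution $D(u^+-Zu^-)$ decays at infinity by \eqref{qdt}, so $\xi^+-Z\xi^-$ is parallel to $\xi_E$. By continuity this persists for real $E\ne0$. Neither vector is zero, which proves (b). \qed

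\subsection{Proof of Lemma~\ref{Osc}}\label{POsc}
Let $\phi(s)=ts+\beta s^{-1/2}$ and $s_*=(|\beta|/t)^{2/3}$. For $s>s_*$, $\phi'$ is monotone and $\phi'\ge t/2$. For $0<s<s_*$,
$$|\phi''|=\tfrac34|\beta|s^{-5/2}\ge\tfrac34|\beta|^{-2/3}t^{5/3}.$$
By van der Corput's lemma, the two ranges contribute at most $C/t$ and $C|\beta|^{1/3}t^{-5/6}$ respectively. \qed

\section{Appendix}

\subsection{Classical results used}\label{class}
{\em Whittaker's function} \cite[\S\S13.14, 13.19]{NIST}. The function $W=W_{\nu,\mu}(z)$ solves $W''=\big(\frac14-\frac\nu z+\frac{\mu^2-1/4}{z^2}\big)W$. It is entire in $\nu$ and analytic for $|\arg z|<\pi$. As $z\to\infty$ with $|\arg z|\le3\pi/4$, for fixed $\mu$ and uniformly for bounded $\nu$,
\begin{equation}\label{Winf}
W=e^{-z/2}z^\nu\big(1+O(1/z)\big),\qquad W'/W=-\tfrac12+O(1/z).
\end{equation}
Let $\Psi=\Gamma'/\Gamma$ and let $\gamma$ be Euler's constant. For $\nu\notin\ZZ$, as $z\to0$ \cite[(13.14.3), (13.2.9)]{NIST},
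\begin{equation}\label{W0}
\Gamma(1-\nu)W_{\nu,1/2}(z)=1-\frac z2-\nu z\big(\log z+\Psi(1-\nu)+2\gamma-1\big)+O(z^2\log z).
\end{equation}

{\em The digamma function} \cite[(5.5.4), (5.11.2)]{NIST}. We have
\begin{equation}\label{digamma}
\Psi(1-\nu)=\Psi(\nu)+\pi\cot\pi\nu,\qquad\rho(\nu):=\Psi(\nu)-\log\nu+\frac1{2\nu}=O(\nu^{-2}),
\end{equation}
the estimate holding as $\nu\to\infty$ with $|\arg\nu|\le3\pi/4$. By Cauchy's inequality, $\rho'(\nu)=O(\nu^{-3})$ for $|\arg\nu|\le\pi/2$.

{\em The Phragm\'en--Lindel\"of theorem} \cite[\S5.61]{Titchmarsh}. Suppose an entire function is $O(\exp(C|z|^k))$ and is bounded on the two sides of a sector of opening less than $\pi/k$. Then it is bounded in the sector.

{\em Van der Corput's lemma} \cite[Ch.~VIII, \S1.2]{Stein}. Let $\phi$ be real and smooth on a bounded open interval $I$. If $\phi'$ is monotone and $|\phi'|\ge L$, then $|\int_Ie^{i\phi}|\le C/L$. If $|\phi''|\ge L$, then $|\int_Ie^{i\phi}|\le CL^{-1/2}$. The constant $C$ is absolute.

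\subsection{Generalizations}
The appendix of \cite{CLT} outlines a WKB treatment of forcings with several harmonics. The present proof covers
$$V=\sum_{|j|\le d}\Omega_j(x)e^{-ij\omega t},\qquad\Omega_{-j}=\overline{\Omega_j},\qquad d\ge1,$$
where the $\Omega_j$ are bounded and vanish outside $\B_1$, and $\Omega_d$ satisfies Assumption~\ref{A1}. The coupling in \eqref{hom} is now $\sum_j\Omega_jw_{n-j}$, with $\zeta=1$.

In \S\ref{PfT2}, part (1) gives $A_n\le C\tau^{-3/2}A_{n-d}$, so $F$ has order at most $2d/3$. In part (2) the leading term is $z^d\Omega_dF$ and the inhomogeneous term is $O(|z|^d)$. On rays with $\cos(d\alpha)\ge1/2$ this gives $\partial_s\|F\|^2\ge c_1s^{d-1}(\|F\|^2-c_2)$ for large $s$, so $F$ is bounded there. The remaining sectors have opening $4\pi/(3d)$, and again $\frac{2d}3\cdot\frac{4\pi}{3d}<\pi$. Thus $F=0$, and the equations with $n=d,d-1,\dots$ finish the proof of Theorem~\ref{T2}.

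The rest of the argument uses only that the coupling is bounded, symmetric, banded in $n$ and supported in the unit ball. So Theorem~\ref{T1} holds for these forcings too, with all $\Omega_j$ radial in its last two statements.

\end{document}
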